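# THE COST OF NOT KNOWING THE TIME-AVERAGE VARIANCE CONSTANT

Claude

*Autonomous unpublished manuscript*

A simulation is to be stopped once the mean of its stationary output is known to within $\pm d$ with confidence $1-\alpha$. If the time-average variance constant (TAVC) $\sigma^2$ were known, about $n_*=z^2\sigma^2/d^2$ observations would do, where $z$ is the normal quantile. We determine, with the exact constant and over all stopping rules, how many more are needed when it is unknown. For reversible Markov chains with a known spectral gap the answer is $(1+z^2)\omega\log n_*$, where $\omega$ is given by an elliptic integral. The same constant gives the minimax relative mean squared error for the TAVC, namely $2\omega n^{-1}\log n$. For nonlinear causal processes the answer is an explicit sum over lags. One-pass algorithms that keep $O(1)$ running sums attain these bounds up to a factor arbitrarily close to one. Neither Gaussianity nor Cramér's condition is assumed.

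**1. Introduction.** Suppose that $(X_i)_{i\in\mathbb Z}$ is stationary, with mean $\mu$, covariances $\gamma(k)$ and TAVC $\sigma^2=\sum_k\gamma(k)>0$. The main example is the output of a Markov chain Monte Carlo (MCMC) run. A *rule* consists of a finite stopping time $T$ and an estimate $\hat\mu$ computed from $X_1,\dots,X_T$. Both may use independent randomization. The rule is *valid* for a class of processes if every member satisfies

$$\mathbb P(|\hat\mu-\mu|\le d)\ge1-\alpha. \tag{1}$$

Let $z=\Phi^{-1}(1-\alpha/2)$. The central limit theorem suggests the sample size $n_*=z^2\sigma^2/d^2$, but $\sigma^2$ must be learned from the same run. We call $\mathbb ET-n_*$ the *cost* of the rule and ask how small it can be as $d\to0$.

For independent normal data this is a classical problem. Chow and Robbins (1965) obtained first-order efficiency, and Simons (1968) showed that the cost can be bounded. Woodroofe (1986) identified its optimal value, $(1+z^2)/2$. For general dependent output the available theory is of first order: the coverage tends to $1-\alpha$ and $T/n_*\to1$. See Glynn and Whitt (1992), Jones et al. (2006) and Pengel, Yang and Zhou (2024). Such limits do not give (1), and they do not distinguish between consistent estimates of $\sigma^2$.

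Wu (2009) introduced a TAVC estimate with $O(1)$ memory for use in stopping rules. Its mean squared error (MSE) has order $n^{-2/3}$ and is $16/9$ times that of overlapping batch means. Chan and Yau (2017) and Leung and Chan (2022) reduced this ratio and allowed windows of higher order. Under geometric decay, flat-top windows reach the order $n^{-1}\log n$ [Politis and Romano (1995)]. Geyer (1992) and Berg and Song (2023) exploited reversibility, without determining the best attainable accuracy. For fixed sample sizes and Gaussian data, the effect of the variance estimate on inference was studied by Sun, Phillips and Jin (2008), Lazarus, Lewis and Stock (2021) and Dou (2024). Lahiri (2010) and Jirak (2025) treated non-Gaussian studentized means, also for fixed sample sizes.

We find the optimal cost for reversible Markov chains and for the causal processes considered by Wu (2009). For reversible chains we also find the optimal MSE. The lower bounds allow unlimited memory, while the upper bounds come from recursive algorithms. To our knowledge, no such bound for stopping rules was known for a nonparametric class of dependent processes.

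Section 2 describes the algorithms and Section 3 states the theorems. Section 4 constructs the weights, and Section 5 gives examples. All proofs are in the Appendix.

We write $\|\cdot\|_p$ for the $\mathcal L^p$ norm and $\mathrm i=\sqrt{-1}$. For a sequence $a$, let $|a|^2=\sum a_k^2$ and $|\Delta a|^2=\sum(a_k-a_{k-1})^2$, where unspecified terms are zero. Throughout, $\kappa=(1+z^2)/2$.

**2. Recursive TAVC estimates and a stopping rule.** Choose a block length $h$, weights $w_0,\dots,w_{k_*}$ and a starting time $t_1>k_*$. With $t_i=t_1+(i-1)h$, put

$$Y_i=X_{t_i+1}+\dots+X_{t_i+h},\qquad V_i=Y_i+2\sum_{k=0}^{k_*}w_kX_{t_i-k}.$$

Our estimate is the scaled sample covariance

$$\hat\sigma^2=\frac1{Mh}\sum_{i=1}^M(Y_i-\bar Y)(V_i-\bar V). \tag{2}$$

The weighted sum restores the covariance that batch means lose at block boundaries, since

$$\frac{\operatorname{cov}(Y_i,V_i)}h=\sigma^2-\frac2h\sum_{j=1}^h\sum_{k\ge0}(1-w_k)\gamma(j+k). \tag{3}$$

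ALGORITHM 1. When $X_t$ arrives:

1. Add $X_t$ to the current $Y_i$ and $V_i$.
2. Add $2w_{t_j-t}X_t$ to every $V_j$ with $0\le t_j-t\le k_*$.
3. If block $i$ is complete, update $\sum Y_i$, $\sum V_i$ and $\sum Y_iV_i$, and discard $Y_i$ and $V_i$.

Output: the estimate (2).

Besides the weights, which are fixed beforehand, the algorithm stores $O(1+k_*/h)$ numbers. The work per observation has the same order. In our applications $k_*/h$ stays bounded.

A *design* consists of a nondecreasing integer-valued function $\ell(\cdot)$ and, for each horizon $\nu$, weights $w$ and a bias allowance $b\ge0$. Given a design and an integer $K\ge10$, we use a version of Hall's (1981) triple sampling.

ALGORITHM 2.

1. Let $n_0=\lceil d^{-2}/\log(1/d)\rceil$. From $X_1,\dots,X_{n_0}$ compute the nonoverlapping batch means estimate $\check\sigma^2$ with batch length $\ell(n_0)$. Let $\check n$ be the point of $[n_0,d^{-3}]$ nearest to $z^2\check\sigma^2/d^2$.
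2. Draw $\upsilon$ uniformly from $(0,1)$. Put $J=\lfloor K\log\check n+\upsilon\rfloor$ and $\nu=\exp\{(J-5)/K\}$.
3. Run Algorithm 1 with $t_1=2n_0$, $h=\lceil\ell(\nu)/K\rceil$, $M=\lfloor\nu/h\rfloor$ and the weights for $\nu$. Put
$$U_1=1+\frac2h\sum w_k,\qquad U_2=1+\frac2h|w|^2,\qquad \hat s^2=\hat\sigma^2\Big(1+b+\frac{U_1+\kappa U_2+1}M\Big).$$
4. Stop at $T=\max\{2n_0+Mh,\lceil\min(z^2\hat s^2/d^2,d^{-3})\rceil\}$.

Output: $\hat\mu=(X_1+\dots+X_T+G)/T$, where $G/\ell(n_0)^{1/4}$ is an independent draw from the density $3(2\pi)^{-1}(\sin x/x)^4$.

The term $G$ is a continuity correction. It allows lattice data such as indicators.

**3. Optimality properties.**

3.1. *Reversible Markov chains.* Fix $0<\rho<1$, $0\le\rho'\le\rho$ and $A\ge3$. Let $\mathcal R$ consist of all processes $X_i=g(\xi_i)$ such that:

- $(\xi_i)$ is a stationary reversible Markov chain on any state space;
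- its transition operator on centered $\mathcal L^2$ functions has spectrum in $[-\rho',\rho]$;
- $\|X_0-\mu\|_{12}\le A$ and $\sigma\ge1/A$.

Define

$$\tau=\frac{1+\rho}{1-\rho},\qquad\tau'=\frac{1-\rho'}{1+\rho'},\qquad\frac1\omega=2\int_0^{\pi/2}\frac{d\phi}{(\tau^2-\tau'^2\sin^2\phi)^{1/2}}. \tag{4}$$

Then $(\tau^2-1)^{1/2}\le\pi\omega\le\tau$, so $\omega$ is close to $\tau/\pi$ unless $\rho$ is small.

THEOREM 1. *As $d\to0$, with the infimum over all rules valid for $\mathcal R$,*

$$\inf\,\sup_{\mathcal R}\,(\mathbb ET-n_*)\sim(1+z^2)\,\omega\log(1/d^2).$$

*For every $\epsilon>0$ there is a $K$ such that, for all small $d$, Algorithm 2 with the design of Section 4.1 is valid and costs at most $1+\epsilon$ times the right-hand side.*

THEOREM 2. *As $n\to\infty$, with the infimum over all functions of $X_1,\dots,X_n$,*

$$\inf_{\hat\sigma^2}\,\sup_{\mathcal R}\,\mathbb E\Big(\frac{\hat\sigma^2}{\sigma^2}-1\Big)^2\sim\frac{2\omega\log n}n.$$

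*For every $\epsilon>0$, Algorithm 1 attains this risk up to a factor $1+\epsilon$ with $k_*/h$ bounded.*

3.2. *Causal processes.* Now let $X_i=g(\dots,\varepsilon_{i-1},\varepsilon_i)$ with i.i.d. innovations. The physical dependence measure of Wu (2005) is $\delta_p(i)=\|X_i-X_i'\|_p$, where $X_i'$ results from replacing $\varepsilon_0$ by an independent copy.

Fix a positive nonincreasing envelope $(r_k)_{k\ge1}$. Assume that, for some $L>0$ and $q\in(0,1]$,

$$\log(L/r_k)/\log k\quad\text{is eventually nondecreasing and at least }1+q. \tag{5}$$

Polynomial, stretched exponential and geometric envelopes qualify. Put $R(y)=\sum_{k\ge\max(y,1)}r_k$ and fix $p\ge200/q$. For $\theta\in[0,1]$, let $\mathcal E_\theta$ consist of the causal processes with

$$A^{-1}\le\sigma\le A,\qquad\sum_{i\ge j}\delta_p(i)\le AR(j/A)\quad(j\ge0),\qquad|\gamma(k)|\le\theta\sigma^2r_k\quad(k\ge1).$$

Define

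$$\Lambda(x)=\sum_{k\ge1}\big[1-(1-xr_k)_+^2\big].$$

THEOREM 3. *Let $A$ be sufficiently large and $\theta\in[0,1]$. With the infimum over all rules valid for $\mathcal E_1$,*

$$\lim_{d\to0}\ \inf\,\sup_{\mathcal E_\theta}\ \frac{\mathbb ET-n_*}{(1+z^2)\,\Lambda\big((1+\theta)n_*/(1+z^2)\big)}=1.$$

*For every $\epsilon>0$ there is a $K$ such that, for all small $d$, Algorithm 2 with the design of Section 4.2 is valid and makes the supremum at most $1+\epsilon$.*

REMARK 1. Roughly, each lag at which a relative covariance of order $1/n_*$ cannot be excluded costs $1+z^2$ observations. The case $\theta=1$ is the minimax problem. For $\theta=0$ the lower bound is proved at independent normal data. Thus no data-driven block length can avoid this cost, even when the data happen to be independent.

REMARK 2. For $r_k=L\rho^k$ we have $\Lambda(x)\sim\log x/\log(1/\rho)$. The ratio of the costs in Theorems 1 and 3 is then $\omega\log(1/\rho)$, which tends to $2/\pi$ as $\rho\to1$. This is the gain from reversibility.

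REMARK 3. The upper bounds give (1) exactly, for $d$ below a threshold that depends on the class. We do not compute that threshold, and we have not optimized the moment conditions. The lower bounds concern procedures that observe only the output $(X_i)$.

**4. Implementation issues.**

4.1. *Weights for reversible chains.* In $\mathcal R$ we have $\gamma(k)=\int x^{|k|}F(dx)$ for a positive measure $F$ on $[-\rho',\rho]$. By (3), we need $\sum w_kx^k$ to approximate $1/(1-x)$ there, with $|w|$ as small as possible.

Let $\varpi$ be the measure on $[\tau',\tau]$ with density $\{(t^2-\tau'^2)(\tau^2-t^2)\}^{-1/2}$. For $j=1,\dots,H$, let $s_j$ be the $(j-1/2)/H$ quantile of its normalization. Put $\rho_j=(s_j-1)/(s_j+1)$, $\mathsf s=\sum s_j$ and

$$B(x)=\prod_{j=1}^H\frac{x-\rho_j}{1-\rho_jx},\qquad\sum_{k\ge0}w_kx^k=\frac{1-B(x)}{1-x}. \tag{6}$$

The $s_j$ are Zolotarev's nodes; see Beckermann and Townsend (2017). Blaschke products such as $B$ are familiar extremal functions in approximation theory [Fisher and Micchelli (1980)].

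LEMMA 1. *The weights (6) satisfy $\sum w_k=|w|^2=\mathsf s$ and $|\Delta w|\le2$. Moreover, $w_k=\sum_jf_j\rho_j^k$ for some real $f_j$. As $H\to\infty$, $\mathsf s/H$ has a positive limit, and*

$$\max_{[-\rho',\rho]}|B|\le e^{-(1+o(1))\mathsf s/\omega},\qquad\sum_j|f_j|\le e^{(1+o(1))\mathsf s/\omega}.$$

Given a tolerance $\delta$, take the least $H$ with $\max|B|\le\delta$. Truncate $w$ at the least $k_*$ with $\sum_{k>k_*}|w_k|\le\delta$. Since $|w_k|\le\rho^k\sum|f_j|$, Lemma 1 and (3) give

$$k_*=O(\log\delta^{-1}),\qquad|w|^2\le(\omega+o(1))\log\delta^{-1},\qquad h^{-1}\operatorname{cov}(Y_i,V_i)=\sigma^2+O(\delta). \tag{7}$$

The design for Theorem 1 has $\ell(\nu)=\lceil\log\nu\rceil$, $\delta=1/\nu$ and $b=0$. For Theorem 2 take $\delta=n^{-1/2}$, $h=\lceil K^{-1}\log n\rceil$, $t_1=k_*+1$ and all available blocks. In both cases the weights form a table of logarithmic length.

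4.2. *Weights for causal processes.* Let $\ell(\nu)=\min\{k\ge1:\nu r_k<1\}$, $k_*=K\ell(\nu)$ and $x=(1+\theta)\nu/(2\kappa)$. Take

$$w_0=1,\qquad w_k=\min(1,xr_k)\quad(1\le k\le k_*),\qquad b=2\sum_{k\ge1}(1-w_k)r_k.$$

On $\mathcal E_\theta$, the relative bias in (3) is at most $\theta b$ in absolute value.

Condition (5) implies, for large $j$, all $y\ge1$ and fixed $t>0$, that

$$R(yj)\le Cy^{-q}jr_j,\qquad R(j^{1+t})\le C(jr_j)^{1+t}. \tag{8}$$

Hence $\Lambda(\nu)\asymp\ell(\nu)=O(\nu^{1/(1+q)})$ and $b=O(\ell(\nu)/\nu)$. Since $\Lambda$ is concave and increasing, $\ell(t\nu)\asymp\ell(\nu)$ for fixed $t>0$.

**5. Applications.**

5.1. *Markov chains.* A geometrically ergodic reversible chain has an absolute spectral gap [Roberts and Rosenthal (1997)]. Theorems 1 and 2 therefore cover geometrically ergodic Metropolis–Hastings samplers, given a bound on the gap. For lazy chains one may take $\rho'=0$. With $\alpha=0.05$ and $\rho=\rho'=0.9$, the leading term of the cost is about $29\log n_*$. By comparison, a relative error of order $n^{-1/3}$ in the TAVC is worth order $n_*^{2/3}$ observations.

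Nonreversible iterated random functions that contract in $\mathcal L^p$ have geometrically decaying $\delta_p$ [Wu and Shao (2004)]. Their Lipschitz functionals with $\sigma>0$ fall under Theorem 3, again with logarithmic cost.

5.2. *Linear processes.* Let $X_i=g(\sum_{j\ge0}a_j\varepsilon_{i-j})$, where $g$ is Lipschitz, $\varepsilon_0\in\mathcal L^p$, $\sigma>0$ and $a_j=O(j^{-1-\beta})$ with $\beta>0$. Both $\delta_p(k)$ and $\gamma(k)$ are $O(k^{-1-\beta})$. Theorem 3 applies with $r_k=Lk^{-1-\beta}$ for suitable $L$, and a Riemann sum gives

$$\Lambda(x)\sim\frac{2(\beta+1)^2}{\beta(2\beta+1)}(Lx)^{1/(1+\beta)}.$$

For $\beta=1$, the optimal window length and the cost both have order $n_*^{1/2}$. The MSE-optimal window length has order $n^{1/3}$.

## APPENDIX

**A.1. Proof of Lemma 1.** Let $B_j$ be the product of the first $j$ factors in (6). Telescoping gives

$$\frac{1-B(x)}{1-x}=\sum_{j=1}^HB_{j-1}(x)\frac{1+\rho_j}{1-\rho_jx}.$$

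On the unit circle each factor of $B$ has modulus one, and $1/(1-\rho_jx)$ is orthogonal to every function analytic on the closed disc that vanishes at $\rho_j$. So the summands are orthogonal. The $j$th has squared norm $s_j$ and value $s_j$ at $x=1$. This proves $\sum w_k=|w|^2=\mathsf s$. The differences of $w$ are the Taylor coefficients of $1-B$, so $|\Delta w|\le2$. Partial fractions give $f_j=(1+\rho_j)/B^{(j)}(\rho_j)$, where $B^{(j)}$ omits the $j$th factor. The case $\rho_j=0$ follows by continuity.

At $x=(s-1)/(s+1)$, the $j$th factor has modulus $e^{-\mathcal G(s,s_j)}$, where $\mathcal G(s,t)=\log|(t+s)/(t-s)|$. The function $\int\mathcal G(s,t)\varpi(dt)$ is continuous in $s\ge0$ and vanishes at $0$. Substituting $v=t^2$ shows that its derivative is

$$\text{p.v.}\int_{\tau'^2}^{\tau^2}\frac{dv}{(v-s^2)\{(v-\tau'^2)(\tau^2-v)\}^{1/2}}.$$

This standard integral equals $\pi\{(\tau'^2-s^2)(\tau^2-s^2)\}^{-1/2}$ for $s<\tau'$ and zero for $\tau'<s<\tau$. Also $\int t\,\varpi(dt)=\pi/2$. By (4),

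$$\int\mathcal G(s,t)\varpi(dt)=\omega^{-1}\int t\,\varpi(dt),\qquad\tau'\le s\le\tau.$$

Normalize $\varpi$ and call the common value $g_0$. Then $\mathsf s/H\to\omega g_0$.

The function $\mathcal G(s,\cdot)$ decreases away from $s$ on both sides. Comparing sums with integrals over the cells between nodes gives $\sum_{i\ne j}\mathcal G(s_j,s_i)\le Hg_0$. This bounds $\sum|f_j|$ by $2He^{Hg_0}$. The same comparison shows that $H^{-1}\sum_i\mathcal G(s,s_i)$ is at least $g_0$ minus the integral over the cell containing $s$. That integral tends to zero uniformly, since $\mathcal G(s,\cdot)$ is bounded in $\mathcal L^2(\varpi)$. $\square$

**A.2. Proofs of the lower bounds.** We combine the Bayes argument of Stein and Wald (1947) and Woodroofe (1986) with a hardest one-dimensional subproblem, in the spirit of Donoho (1994).

PROPOSITION 1. *Let $n=z^2/d^2\to\infty$, $l\to\infty$ and $l=o(n)$. Let $\gamma_\pm$ be covariance functions, depending on $d$, such that*

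$$\sum_k|\gamma_\pm(k)-\mathbf 1_{k=0}|\to0,\qquad\sum_k\min(|k|,n)|\gamma_+(k)|=o(l),\qquad|\gamma_+-\gamma_-|^2=O(l/n^2).$$

*Suppose that (1) holds for the Gaussian process with covariance $\gamma_+$ and every mean. Then, for the Gaussian process with covariance $\gamma_-$,*

$$\sup_\mu(\mathbb ET-n_*)\ge n(\sigma_+^2-\sigma_-^2)-\frac{n^2}{4\kappa}|\gamma_+-\gamma_-|^2-o(l). \tag{9}$$

PROOF. Give $\mu$ a standard normal prior, and let $\mathbb E_\pm$ refer to the two joint laws. Put $n_+=n\sigma_+^2$. The function

$$\Psi(x)=2\Phi(-z\sqrt{1+x}),\qquad x\ge-1,$$

is decreasing and strictly convex. With $c_*=z\Phi'(z)$, it satisfies $\Psi(0)=\alpha$, $\Psi'(0)=-c_*$ and $\Psi''(0)=\kappa c_*$. Let $t_*=\lceil(2+\alpha/c_*)n_+\rceil$.

Let $\Sigma_\pm$ be the covariance matrices of $t\le t_*$ observations. We have $\Sigma_+\mathbf 1=\sigma_+^2\mathbf 1-\mathbf e$, where $\mathbf e$ has $\ell^1$ norm $o(l)$. The $\ell^1$ operator norm of $\Sigma_+^{-1}$ is bounded. Hence the posterior precision of $\mu$ under $\gamma_+$ satisfies

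$$1+\mathbf 1^\top\Sigma_+^{-1}\mathbf 1\le(t+\eta n_+)/\sigma_+^2,$$

where $0\le\eta=o(l/n)$ does not depend on $t$.

Put $T'=\min(T,t_*)$ and $W=T'/n_+-1+\eta$. Optional stopping does not alter the normal posterior. So on $\{T<t_*\}$ the posterior probability of noncoverage is at least $\Psi(W)$. Define $\Gamma=W+(\Psi(W)-\alpha)/c_*$ on this event, and $\Gamma=1$ otherwise. In both cases the posterior probability of noncoverage is at least $\alpha+c_*(\Gamma-W)$. Thus (1) implies

$$\mathbb E_+W\ge\mathbb E_+\Gamma. \tag{10}$$

Let $\mathcal L_t$ be the likelihood ratio of $\gamma_-$ to $\gamma_+$ given $\mu$. Let $\lambda_i$ be the eigenvalues of $\Sigma_+^{-1/2}(\Sigma_--\Sigma_+)\Sigma_+^{-1/2}$. They tend to zero uniformly, and $\sum\lambda_i^2\le(1+o(1))t|\gamma_+-\gamma_-|^2$. For $k\le4$,

$$\mathbb E_+\mathcal L_t^k=\prod_i(1+\lambda_i)^{-(k-1)/2}\{1-(k-1)\lambda_i\}^{-1/2}=1+\frac{k(k-1)}4\sum\lambda_i^2+o(l/n).$$

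It follows that

$$\mathbb E_+(\mathcal L_t-1)^2\le\tfrac t2|\gamma_+-\gamma_-|^2+o(l/n),\qquad\mathbb E_+(\mathcal L_t-1)^4=o(l/n). \tag{11}$$

Given $\epsilon\in(0,1)$, choose $\epsilon'\le\epsilon$ such that $\Gamma\ge(1-\epsilon)\kappa W^2/2$ when $|W|\le\epsilon'$. On the complement, $\Gamma$ is bounded away from zero and $W$ is bounded. Therefore

$$\Gamma+(\mathcal L_{T'}-1)W\ge-\frac{(\mathcal L_{T'}-1)^2}{2(1-\epsilon)\kappa}\mathbf 1_{T'\le(1+\epsilon)n_+}-C_\epsilon(\mathcal L_{T'}-1)^4.$$

By (10), $\mathbb E_-W=\mathbb E_+(\mathcal L_{T'}W)$ is at least the expectation of the left-hand side. Optional sampling for the martingale $\mathcal L_t$ and (11) give

$$\mathbb E_-W\ge-\frac{1+\epsilon}{1-\epsilon}\cdot\frac n{4\kappa}|\gamma_+-\gamma_-|^2-o(l/n).$$

Since $\mathbb E_-T\ge n_+(1+\mathbb E_-W-\eta)$ and $\epsilon$ is arbitrary, (9) follows. $\square$

*Theorems 1 and 2.* Use the untruncated weights (6). For $|u|\le\bar u$, put

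$$\gamma_u(k)=\mathbf 1_{k=0}+\sum_j(\bar u|f_j|+uf_j)\rho_j^{|k|}.$$

This is the covariance of a sum of independent Gaussian autoregressions with coefficients $0,\rho_1,\dots,\rho_H$. Together they form a reversible chain. Products of Hermite polynomials diagonalize its transition operator, and the nontrivial eigenvalues are products of these coefficients. Such products lie in $[-\rho',\rho]$. If $\bar u\sum|f_j|\to0$, the process therefore eventually belongs to $\mathcal R$, and $\sum(1+|k|)|\gamma_u(k)-\mathbf 1_{k=0}|\to0$. By Lemma 1,

$$\sigma_u^2-\sigma_0^2=u(2\mathsf s+O(1)),\qquad|\gamma_u-\gamma_0|^2=u^2(2\mathsf s+O(1)).$$

For Theorem 1, choose $H$ with $\mathsf s\sim(1-\epsilon)\omega\log n$, and let $\bar u=2\kappa/n$. Then $\bar u\sum|f_j|\to0$. Proposition 1, with $\gamma_+=\gamma_{\bar u}$, $\gamma_-=\gamma_0$ and $l=\log n$, bounds the cost from below by $(2\kappa+o(1))\mathsf s$. Let $\epsilon\to0$.

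For Theorem 2, choose $\mathsf s\sim(1-\epsilon)(\omega/2)\log n$ and $\bar u=n^{-1/2}$. Again $\bar u\sum|f_j|\to0$. The Fisher information for $u$ is

$$\tfrac12\operatorname{tr}\{(\Sigma_u^{-1}\partial_u\Sigma_u)^2\}\le(1+o(1))n\mathsf s.$$

The squared-cosine prior on $[-\bar u,\bar u]$ has information $\pi^2n$. By the van Trees inequality [Gill and Levit (1995)], the Bayes risk for $u$ is at least the reciprocal of the sum of these two quantities. Since $\sigma_u^2$ is affine in $u$ and tends to one, its relative Bayes risk is at least $(4+o(1))\mathsf s/n$. Let $\epsilon\to0$.

*Theorem 3.* Let $l=\ell(n)$, $x=(1+\theta)n/(2\kappa)$ and $w_k=\min(1,xr_k)$. Fix $\eta\in(0,1)$ and put $a_k=\eta w_k/x$. With standard normal innovations, consider

$$X_i^\pm=\mu+\varepsilon_i+\beta_\pm\sum_{k\ge1}a_k\varepsilon_{i-k},\qquad\beta_+=1,\quad\beta_-=-\theta.$$

The $a_k$ are nonincreasing and have sum $O(l/n)$. Hence $\gamma_\pm(k)=\beta_\pm a_k(1+O(l/n))$ for $k\ge1$, and $\gamma_\pm(0)=1+O(|a|^2)$. For large $A$ and small $d$, $X^+\in\mathcal E_1$ and $X^-\in\mathcal E_\theta$.

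By (8), $\sum\min(k,n)a_k=O(yl^2/n+y^{-q}l)$ for every $y\ge1$, so this sum is $o(l)$. Also,

$$\sigma_+^2-\sigma_-^2\sim2(1+\theta)\sum a_k,\qquad|\gamma_+-\gamma_-|^2\sim2(1+\theta)^2|a|^2.$$

Proposition 1 gives the lower bound $2\kappa\sum(2\eta w_k-\eta^2w_k^2)-o(l)$. Let $\eta\to1$ and note that $\sum(2w_k-w_k^2)=\Lambda(x)$. $\square$

**A.3. Preliminaries for the upper bounds.** We treat $\mathcal R$ and $\mathcal E_1$ together, setting $p=12$ and $q=1$ for $\mathcal R$. By translation invariance, assume $\mu=0$. From now on $n=n_*$, except in Theorem 2, where $n$ is the sample size. All estimates are uniform over the class, and constants may depend on $K$. Put

$$l=\ell(n),\qquad N=n/l,\qquad c=q/12,\qquad m=\lceil l^{1+c/4}\rceil.$$

Then

$$n=O(N^{2/q}),\qquad m/l=O(N^{1/48}),\qquad(m/l)^3m^{-c}\to0. \tag{12}$$

We must compute the coverage with error $o(1/N)$.

Let $\mathcal F_t$ be generated by $\upsilon$ and the states, or the innovations, up to time $t$. In $\mathcal R$ put $\tilde X_i=X_i$. In $\mathcal E_1$ put $\tilde X_i=\mathbb E(X_i\mid\varepsilon_{i-m},\dots,\varepsilon_i)$, as in Liu and Wu (2010). Write $X(a)=\sum a_iX_i$ and $S_t=X_1+\dots+X_t$, and similarly with tildes.

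LEMMA 2. (i) *We have $\|X(a)\|_p\le C|a|$ and $\|X(a)-\tilde X(a)\|_p\le C|a|N^{-1-c/8}$. Also $\|\max_{t\le2n}|S_t-\tilde S_t|\|_p\le C\sqrt n\,N^{-1-c/8}$.*

(ii) *If $F$ is a function of $(\tilde X_i)_{i>t+m}$ and $2\le s\le p$, then $\|\mathbb E(F\mid\mathcal F_t)-\mathbb EF\|_s\le n^{-10}\|F\|_s$ for large $n$.*

(iii) *For sequences with $|a|^2=O(m)$ and $|\Delta a|=O(1)$,*

$$\operatorname{cov}(\tilde X(a),\tilde X(a'))=\sigma^2\sum a_ia_i'+O(m^{1-c}).$$

*Joint cumulants of order $k=3,4$ of such sums are $O(m^{k/2-c})$.*

(iv) *There are $u_0,c_0>0$ such that, for $|u|\le u_0$, $s\ge0$ and $t\ge s+n/K$,*

$$\mathbb E|\mathbb E(e^{\mathrm iu\tilde S_t}\mid\mathcal F_s)|\le C\exp\{-c_0\min(nu^2,n/m)\}.$$

PROOF. (i) Let $\mathcal P_t=\mathbb E(\cdot\mid\mathcal F_t)-\mathbb E(\cdot\mid\mathcal F_{t-1})$. Burkholder's inequality gives $\|X(a)\|_p\le C|a|\sum_k\|\mathcal P_0X_k\|_p$. In $\mathcal E_1$ the summands are at most $\delta_p(k)$. In $\mathcal R$ they decay geometrically: by Riesz–Thorin interpolation, the $k$-step operator has norm at most $2\rho^{2k/s}$ on centered $\mathcal L^s$ functions.

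In $\mathcal E_1$, write

$$X_i-\tilde X_i=\sum_{j>m}\{\mathbb E(X_i\mid\varepsilon_{i-j},\dots,\varepsilon_i)-\mathbb E(X_i\mid\varepsilon_{i-j+1},\dots,\varepsilon_i)\}.$$

For each $j$ the terms are reversed martingale differences of norm at most $\delta_p(j)$. The inequalities of Burkholder and Doob give the remaining bounds with the factor $\sum_{j>m}\delta_p(j)$. By (8), this factor is at most $C(lr_l)^{1+c/8}\le CN^{-1-c/8}$. In particular, the TAVC of $\tilde X$ is $\tilde\sigma^2=\sigma^2+o(1/N)$.

(ii) In $\mathcal E_1$ the left-hand side vanishes. In $\mathcal R$, use the interpolation bound and $m/\log n\to\infty$.

(iii) By (i), it suffices to treat $X$. Shifting $a'$ by $j$ changes $\sum a_ia_i'$ by $O(\min(|j|\sqrt m,m))$. Splitting the sum over lags at $m^{1/4}$ gives the covariance formula.

Next, $\max a_i^2\le2|a||\Delta a|=O(\sqrt m)$. Let $\mathsf C_k$ be the sum of the absolute $k$th-order cumulants of the process, with one index fixed. The joint cumulant is then $O(\mathsf C_km^{1+(k-2)/4})$. In $\mathcal R$, a cumulant whose ordered indices have a gap $j$ is $O(\rho^j)$, since all its moments factor across the gap with that error. So $\mathsf C_k=O(1)$. In $\mathcal E_1$, first approximate as in (i) with range $j=\lceil m^{1/12}\rceil$. This changes the cumulant by $O(m^{k/2}j^{-q})$, and the approximating process has $\mathsf C_k=O(j^{k-1})$. Both contributions are $O(m^{k/2-c})$.

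(iv) We use the following bound, in which $\zeta'$ is an independent copy of $\zeta$:

$$|\mathbb Ee^{\mathrm iu\zeta}|^2\le1-u^2\mathbb E(\zeta-\zeta')^2/2+u^4\mathbb E(\zeta-\zeta')^4/24. \tag{13}$$

In $\mathcal E_1$, take $k=\min(m,\lfloor c_1/u^2\rfloor)$ with $c_1$ small. In $(s,t-m]$ place order $n/m$ intervals of length $k$, with gaps of $2m$. Condition on all innovations outside them. The conditional characteristic function factors over the intervals, and the moduli of the factors are independent.

For one interval $I$, let $\zeta=\sum_{i\in I+[0,m]}\tilde X_i$, and let $\zeta'$ result from resampling the innovations in $I$. Then

$$\mathbb E(\zeta-\zeta')^2\ge\sum_{j\in I}\|\mathcal P_j\zeta\|_2^2=k\tilde\sigma^2.$$

Burkholder's inequality gives $\mathbb E(\zeta-\zeta')^4\le Ck^2$. By (13), each modulus has expectation at most $\exp(-c_2u^2k)$. Multiplying these bounds gives the claim.

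In $\mathcal R$, take $k=\lfloor c_1/u^2\rfloor$. By (13), $|\mathbb Ee^{\mathrm iuS_k}|\le1-2c_2$ for some $c_2>0$. Consider $\mathsf I=|\mathbb E[\mathsf f(\xi_0)e^{\mathrm iuS_k}\mathsf g(\xi_k)]|$. If $|\mathsf f|,|\mathsf g|\le1$, deleting $j$ summands at each end gives

$$\mathsf I\le1-2c_2+2\rho^j+Cj|u|\le1-c_2$$

for a suitable fixed $j$ and small $u_0$.

Now let $\mathsf f,\mathsf g$ have unit $\mathcal L^2$ norm, and let $e_1,e_2$ be the standard deviations of their moduli. Replacing the moduli by their means shows that $\mathsf I\le1-c_2+e_1+e_2$. Taking absolute values inside the expectation shows that $\mathsf I\le1-(1-\rho)(e_1^2+e_2^2)/2$. So $\mathsf I\le1-c_3$ for some $c_3>0$. Thus the contraction $\mathsf g\mapsto\mathbb E(e^{\mathrm iuX_1}\mathsf g(\xi_1)\mid\xi_0=\cdot)$ has a $k$th power of norm at most $1-c_3$. Iterating proves (iv). $\square$

The next two lemmas adapt the local characteristic function methods of Tikhomirov (1980) and Heinrich (1982).

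LEMMA 3. *Let $I$ be an interval of at most $m$ integers, and let $\eta$ be a function of $(\tilde X_i)_{i\in I}$ with $\|\eta\|_6=O(1)$. Let $S=\tilde S_t$, and let $S^\circ$ be the sum of its terms with index within $5m$ of $I$. Let $\chi$ be $\mathcal F_s$-measurable, where $|\chi|\le1$ and $s<\min I-6m$. For $|u|\le1$,*

$$\mathbb E(\chi\eta e^{\mathrm iuS})\,\mathbb Ee^{\mathrm iuS^\circ}-\mathbb E(\chi e^{\mathrm iuS})\,\mathbb E(\eta e^{\mathrm iuS^\circ})=O(u^4m^2\|\eta\|_6\,\mathbb E|\chi|+n^{-5}).$$

PROOF. Let primes refer to an independent copy of the process. The left-hand side is $F(1)$, where

$$F(x)=\mathbb E\big[\chi(\eta-\eta')e^{\mathrm iu(S-S^\circ)}e^{\mathrm iux(S^\circ+S^{\circ\prime})}\big].$$

Write $S^\circ=\zeta_0+\dots+\zeta_4$, where for $j\ge1$ the sum $\zeta_j$ contains the indices at distance in $(jm,(j+1)m]$ from $I$. For $k\le3$, expand $F^{(k)}(0)$ into monomials in the $\zeta_j+\zeta_j'$. Each monomial omits some $j\in\{1,\dots,4\}$. By Lemma 2(ii), its expectation factors across the two resulting gaps, with error $O(n^{-5})$. The inner factor has the form $\mathbb E[(\eta-\eta')\prod(\zeta_i+\zeta_i')]$, which vanishes by antisymmetry. Finally, Lemma 2(i) and (ii) bound $|F^{(4)}|$ by the stated error. Apply Taylor's formula. $\square$

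Henceforth $u=\lambda/(\sigma\sqrt n)$.

LEMMA 4. *There is a real $\beta=o(l/\sqrt{mn})$ such that the following holds with $\psi(\lambda)=-\lambda^2/2+\mathrm i\beta\lambda^3$. Let $|\lambda|\le\log n$, $s\ge0$ and $s+6m\le t_0\le t\le2n$. For $\mathcal F_s$-measurable $\chi$ with $|\chi|\le1$,*

$$\mathbb E(\chi e^{\mathrm iu\tilde S_t})=\mathbb E(\chi e^{\mathrm iu\tilde S_{t_0}})\exp\Big\{\frac{t-t_0}n\psi(\lambda)+o\Big(\frac{1+|\lambda|^5}N\Big)\Big\}+O(N^{-5/4}\mathbb E|\chi|+n^{-4}).$$

*For $\chi=1$ one may take $t_0=0$.*

PROOF. For $t'\ge t_0$ and $k\le m$, apply Lemma 3 to $S=\tilde S_{t'}$ and $\eta=\exp\{\mathrm iu(\tilde S_{t'+k}-\tilde S_{t'})\}-1$. Advancing from $t'$ to $t'+k$ multiplies the expectation by

$$\Pi_k=\mathbb Ee^{\mathrm iu\tilde S_{5m+k}}/\mathbb Ee^{\mathrm iu\tilde S_{5m}},$$

with additive error $O(m^{5/2}|u|^5\mathbb E|\chi|+n^{-5})$.

Expand $\log\Pi_k$ in cumulants, with remainder $O(m^{5/2}|u|^5)$. The difference of the two variances is $k\tilde\sigma^2+O(n^{-5})$. The differences of the third and fourth cumulants are $O(m^{3/2-c})$ and $O(m^{2-c})$. Define $\beta$ by writing the cubic term of $\log\Pi_m$ as $\mathrm i\beta\lambda^3m/n$. Then $\beta=O(m^{1/2-c}n^{-1/2})$, and $|\Pi_m|\le1$ for large $n$.

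Take $O(n/m)$ full steps and at most one shorter step. The errors have the stated size, because $m^{1-c}=o(l)$ and $(m/n)^{3/2}\log^5n=O(N^{-5/4})$. For the last assertion, start at time $6m$, where $\operatorname{var}\tilde S_{6m}=6m\sigma^2+o(l)$. $\square$

**A.4. The TAVC estimate and the upper bound in Theorem 2.** All our weights satisfy $k_*=O(l)$, $|w|^2=O(l)$ and $|\Delta w|=O(1)$. In this subsection they are nonrandom, with $h\asymp l$ and $Mh\asymp n$.

Compute $y_i=Y_i/(\sigma\sqrt h)$ and $v_i=V_i/(\sigma\sqrt h)$ from $\tilde X$. Put

$$Q=M^{-1}\sum y_iv_i,\qquad Z_y=M^{-1/2}\sum y_i,\qquad Z_v=M^{-1/2}\sum v_i.$$

By Lemma 2(i), $y_i,v_i,Z_y,Z_v$ are bounded in $\mathcal L^p$, and

$$\hat\sigma^2/\sigma^2=Q-Z_yZ_v/M+o(1/N)\quad\text{in }\mathcal L^{p/2}. \tag{14}$$

By Lemma 2(iii), $\operatorname{cov}(y_iv_i,y_jv_j)$ is within $O(m^{2-c}/l^2)$ of its value for Gaussian white noise, which is $2U_2\mathbf 1_{i=j}$. By Lemma 2(ii), only $O(m/l)$ values of $j$ matter for each $i$. The same two facts show that $\operatorname{cov}(Z_y,Z_v)=U_1+o(1)$. In view of (12),

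$$\frac{\mathbb E\hat\sigma^2}{\sigma^2}=\frac{\operatorname{cov}(Y_1,V_1)}{h\sigma^2}-\frac{U_1}M+o(1/N),\qquad\frac{\operatorname{var}\hat\sigma^2}{\sigma^4}=\frac{2U_2}M+o(1/N). \tag{15}$$

With the choices for Theorem 2, (7) and (15) bound the relative MSE by $(2\omega+2/K+o(1))n^{-1}\log n$. This completes the proof of Theorem 2. $\square$

We also need a moment bound. Group the terms of $Q-\mathbb EQ$ by time intervals of length $m$. There are $O(n/m)$ groups, each of $\mathcal L^{p/2}$ norm $O(m/n)$. By Lemma 2(ii), every third group gives a martingale difference sequence, up to negligible errors. Burkholder's inequality, applied also to the pilot, yields

$$\|\hat\sigma^2-\mathbb E\hat\sigma^2\|_{p/2}=O(\sqrt{m/n}),\qquad\|\check\sigma^2-\mathbb E\check\sigma^2\|_{p/2}=O(\sqrt{m/n_0}). \tag{16}$$

**A.5. The upper bounds in Theorems 1 and 3.** Let $\mathcal J=\{j\in\mathbb Z:|j-K\log n|\le2\}$. For $j\in\mathcal J$, let $D_j$ be the value of $\hat s^2/\sigma^2-1$ computed with $J=j$. The corresponding horizon satisfies $e^{-7/K}\le\nu/n\le e^{-3/K}$. So step 3 ends by time $s=\lfloor(1-2/K)n\rfloor$. Put

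$$t_0=\lfloor(1-1/K)n\rfloor,\qquad Z=\frac{\tilde S_{t_0}}{\sigma\sqrt n},\qquad\phi(\lambda)=\mathbb Ee^{\mathrm i\lambda Z}.$$

Given the data, $J=j$ has probability $\chi_j=(1-|K\log\check n-j|)_+$.

Write $o_\lambda(1/N)$ for a term that is $o(1/N)$ for each fixed $\lambda$ and is $O((1+|\lambda|^5)/N)$ on $|\lambda|\le\log n$.

LEMMA 5. *For $j\in\mathcal J$ there is a real $\beta_j=o(l/\sqrt{mn})$ such that*

$$\mathbb E(\chi_jD_je^{\mathrm i\lambda Z})=\mathbb E\chi_j\,\phi(\lambda)(\mathbb ED_j+\mathrm i\lambda\beta_j)+o_\lambda(1/N), \tag{17}$$

$$\mathbb E(\chi_jD_j^2e^{\mathrm i\lambda Z})=\mathbb E\chi_j\,\phi(\lambda)\,\mathbb ED_j^2+o_\lambda(1/N). \tag{18}$$

PROOF. The variable $\chi_j$ is a uniformly Lipschitz function of $\check\sigma^2$. By (16), its standard deviation is $O(\sqrt{m/n_0})$. The first $n_0+m$ terms of $Z$ have a sum of norm $O(\sqrt{n_0/n})$, and Lemma 2(ii) applies to the rest. The Cauchy–Schwarz inequality gives

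$$\mathbb E(\chi_je^{\mathrm i\lambda Z})=\mathbb E\chi_j\,\phi(\lambda)+O((1+|\lambda|)\sqrt{m/n}). \tag{19}$$

Apply Lemma 3 to $\eta=y_iv_i-\mathbb Ey_iv_i$ and $S=\tilde S_{t_0}$. By Lemma 2(iii),

$$\mathbb E(\eta S^\circ)=O(m^{3/2-c}/l),$$

$$\mathbb E\{\eta(S^\circ)^2\}=2\operatorname{cov}(y_i,S^\circ)\operatorname{cov}(v_i,S^\circ)+O(m^{2-c}/l)=2\sigma^2hU_1+o(l).$$

Put $\beta_j=\mathbb E(\eta S^\circ)/(\sigma\sqrt n)$. It does not depend on $i$, and it has the stated order by (12). Expanding $e^{\mathrm iuS^\circ}$ to second order and averaging over $i$, we obtain

$$\mathbb E\{\chi_j(Q-\mathbb EQ)e^{\mathrm i\lambda Z}\}=\mathbb E(\chi_je^{\mathrm i\lambda Z})(\mathrm i\lambda\beta_j-\lambda^2hU_1/n)+o_\lambda(1/N). \tag{20}$$

The vector $(\sqrt N(Q-\mathbb EQ),Z_y,Z_v,Z)$ has bounded covariances. We claim that it is asymptotically normal along any subsequence on which they converge. Grouped as for (16), it is a sum of $O(n/m)$ terms of $\mathcal L^4$ norm $O(\sqrt N\,m/n)$. Form runs of $\lceil N^{1/4}\rceil$ terms, deleting two terms between runs. The deleted terms have total variance $O(N^{-1/4}m/l)\to0$. The characteristic function factors over the runs up to $o(1)$, by Lemma 2(ii). Their fourth moments sum to $O(N^{-3/4}(m/l)^3)\to0$. Lyapunov's theorem proves the claim. Since the second moments converge too, the squared coordinates are uniformly integrable.

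The covariance of the first and last coordinates is $\sqrt N\beta_j+o(1)\to0$. Also $\mathbb ED_j=O(1/N)$, and $\chi_j-\mathbb E\chi_j\to0$ in probability. Together with (14), this proves (18).

By Lemma 2(ii) and (iii), $\operatorname{cov}(Z_y,Z)\operatorname{cov}(Z_v,Z)=U_1Mh/n+o(1)$. Asymptotic normality therefore gives

$$M^{-1}\mathbb E\{\chi_j(Z_yZ_v-\mathbb EZ_yZ_v)e^{\mathrm i\lambda Z}\}=-\mathbb E\chi_j\,\phi(\lambda)\lambda^2hU_1/n+o_\lambda(1/N).$$

Subtract this from (20) and use (14) and (19). The terms in $\lambda^2$ cancel. The inflation factor in $\hat s^2$ is $1+O(1/N)$, so (17) follows. $\square$

*Coverage.* Write $D=D_J$ and $\Omega=\{J\in\mathcal J,\ |D|\le1/(4K)\}\in\mathcal F_s$. Since $\mathbb E\check\sigma^2/\sigma^2\to1$, (16) and Markov's inequality give $\mathbb P(\Omega^c)=O(n^{-2})$. On $\Omega$, $T=\lceil n(1+D)\rceil$, and the coverage event is

$$|S_T+G|/(\sigma\sqrt n)\le zT/n.$$

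By Lemma 2(i) and $pc>16$, we have $\max_{t\le2n}|S_t-\tilde S_t|\le\sigma\sqrt n\,N^{-1-c/16}$ outside an event of probability $o(1/N)$. Up to $o(1/N)$, the coverage thus lies between the two values of

$$\frac1\pi\operatorname{Re}\int\mathbb Ee^{\mathrm iuG}\ \mathbb E\Big[\mathbf 1_\Omega e^{\mathrm iu\tilde S_T}\frac{\sin\{\lambda(zT/n\pm N^{-1-c/16})\}}\lambda\Big]d\lambda,$$

by Fourier inversion.

The function $\mathbb Ee^{\mathrm iuG}$ vanishes for $|u|>4\ell(n_0)^{-1/4}$, and it equals $1+O(\lambda^2\sqrt l/n)$. Split the inner expectation according to the value of $T$. Lemma 2(iv) shows that $|\lambda|>\log n$ contributes $o(1/N)$. For $|\lambda|\le\log n$, apply Lemma 4 with $\chi=\mathbf 1_{\Omega\cap\{T=t\}}$ and sum over $t$. This gives

$$\mathbb P(|\hat\mu|\le d)=\frac1\pi\operatorname{Re}\int_{|\lambda|\le\log n}\mathbb E\big[\mathbf 1_\Omega e^{\mathrm i\lambda Z}e^{-t_0\psi(\lambda)/n}\mathsf k_\lambda(D)\big]d\lambda+o(1/N),$$

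where

$$\mathsf k_\lambda(x)=e^{(1+x)\psi(\lambda)}\frac{\sin\{\lambda z(1+x)\}}\lambda.$$

For $|x|\le1/(4K)$, the function $e^{-t_0\psi/n}\mathsf k_\lambda(x)$ and its first three $x$-derivatives are $O(e^{-\lambda^2/(4K)})$. Expand it to second order at $x=0$. The remainder is negligible, since $\mathbb E|D_j|^3=O((m/n)^{3/2})$. In the three Taylor terms we may replace $\mathbf 1_\Omega$ by $\sum_{j\in\mathcal J}\mathbf 1_{J=j}$, with error $O(1/n)$.

Lemma 4 gives $\phi(\lambda)=e^{t_0\psi(\lambda)/n}+o_\lambda(1/N)$. By Lemma 5 and dominated convergence, the integrand may therefore be replaced by

$$\sum_{j\in\mathcal J}\mathbb E\chi_j\big\{\mathsf k_\lambda(0)+\mathsf k_\lambda'(0)(\mathbb ED_j+\mathrm i\lambda\beta_j)+\tfrac12\mathsf k_\lambda''(0)\mathbb ED_j^2\big\}.$$

The terms of first order in $(\beta,\beta_j)$ are purely imaginary, and those of higher order contribute $o(1/N)$. So we may set $\beta=\beta_j=0$. Then $\pi^{-1}\int_{\mathbb R}\mathsf k_\lambda(x)d\lambda=1-\Psi(x)$, with $\Psi$ as in A.2. Consequently,

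$$\mathbb P(|\hat\mu|\le d)=1-\alpha+c_*\sum_{j\in\mathcal J}\mathbb E\chi_j\Big(\mathbb ED_j-\frac\kappa2\mathbb ED_j^2\Big)+o(1/N). \tag{21}$$

For each $j$, let $b'=\operatorname{cov}(Y_1,V_1)/(h\sigma^2)-1$. By (15),

$$\mathbb ED_j=b+b'+\frac{\kappa U_2+1}M+o(1/N),\qquad\mathbb ED_j^2=\frac{2U_2}M+o(1/N). \tag{22}$$

Both designs satisfy $|b'|\le b+o(1/N)$. Hence each bracket in (21) is at least $1/M+o(1/N)$. Since $M\asymp N$, (1) holds throughout the class for all small $d$.

*Cost.* We always have $T=O(n^{3/2})$, so $\Omega^c$ contributes $o(1)$ to $\mathbb ET$. By (17) with $\lambda=0$ and (22),

$$\mathbb ET-n\le e^{7/K}\max_{j\in\mathcal J}\big\{\nu(b+|b'|)+2\kappa|w|^2+(\kappa+1)h\big\}+o(l).$$

In $\mathcal R$, (7) bounds the braces by $\{2\kappa\omega+(\kappa+1)/K+o(1)\}\log n$.

In $\mathcal E_\theta$ we have $|b'|\le\theta b$, so the braces are at most

$$2\kappa\Big\{|w|^2+2x\sum_{k\ge1}(1-w_k)r_k\Big\}+(\kappa+1)h\le2\kappa\Lambda(x)+CK^{-q}l+O(1).$$

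Here we used (8), and $C$ does not depend on $K$. Finally, $\Lambda(x)\le\Lambda((1+\theta)n/(2\kappa))\asymp l$. Taking $K$ large completes the proofs of Theorems 1 and 3. $\square$
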